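# A Short Proof of the Work and Depth Bounds for Parallel DBSCAN

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang, Gu, and Shun showed that exact and approximate Euclidean DBSCAN can be solved in polylogarithmic depth within the work bounds of earlier sequential algorithms. Their proofs rely on parallel Delaunay triangulation, randomized post-office trees, and quadtree range counting. This paper proves all three of their theorems without using any geometric algorithm as a black box. The planar bound follows from halving a monotone matrix. The bounds for all higher dimensions follow from one recursion on constant-size random samples. The approximate bound needs only a finer grid. No general position assumption is made.

## 1 Introduction

DBSCAN [13] clusters a point set by linking its dense neighborhoods. The original algorithm takes quadratic work in the worst case. Faster sequential algorithms in Euclidean space were given by Gunawan [17], de Berg et al. [4], and Gan and Tao [14]. Wang, Gu, and Shun [29] then proved the following parallel bounds for $n$ points, where $d$, $\mathsf{minPts}$, $\rho$, and $\delta>0$ are constants.

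| Problem | Work | Depth (w.h.p.) |
|---|---|---|
| Exact, $d=2$ | $O(n\log n)$ w.h.p. | $O(\log n)$ |
| Exact, $d=3$ | $O((n\log n)^{4/3})$ expected | polylogarithmic |
| Exact, $d\ge4$ | $O(n^{2-2/(\lceil d/2\rceil+1)+\delta})$ expected | polylogarithmic |
| $\rho$-approximate | $O(n)$ w.h.p. | $O(\log n)$ |

Their proofs rest on substantial machinery. The planar depth bound comes from the Delaunay triangulation algorithm of Reif and Sen [27]. For $d\ge3$, they parallelize the bichromatic closest pair algorithm of Agarwal et al. [1]. This requires Clarkson's post-office tree [10], parallel Delaunay triangulation in $d$ dimensions [6], and a separate data structure for $d=3$. The approximate algorithm builds quadtrees and uses a query bound of Arya and Mount [3].

This paper shows that none of these tools is needed. We use generic parallel primitives and classical counting facts about polytopes and graphs, all stated in Section 2. The techniques are adapted from earlier work, which we credit in Section 7.

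Our contributions are as follows.

1. A proof of the planar bound whose only geometric ingredient is the concavity of a semicircle.
2. A single algorithm for all $d\ge3$ that constructs only polytopes of constant size. Its depth is $O(\log^2 n)$, compared with $O(\log^2 n\log^*n)$ in [29], and its expected work for $d=3$ is $O(n^{4/3}\log n)$.
3. A proof of the approximate bound in which joining two cells requires no query.

## 2 Preliminaries

**DBSCAN Definition.** We scale the input so that the radius $\epsilon$ is $1$, and call two points ***close*** if their distance is at most $1$. A point is a ***core point*** if at least $\mathsf{minPts}$ input points, itself included, are close to it. The ***clusters*** are the connected components of the graph of close pairs of core points. Each non-core point is added to every cluster that has a core point close to it. In ***approximate DBSCAN*** [14], the graph may also contain any pairs of core points at distance at most $1+\rho$.

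**Computational Model.** We measure work and depth on a CRCW PRAM in which an arbitrary concurrent write succeeds. Arithmetic on reals, including square roots, has unit cost. As in [29], the grid cell of an input point can be computed and hashed in constant time. A bound holds ***with high probability (w.h.p.)*** if, for any chosen constant $c$, it fails with probability at most $n^{-c}$. Here $n$ is always the size of the whole input, even inside a small subproblem.

**Parallel Primitives.** We use the following primitives on inputs of size $O(n)$. Each has $O(\log n)$ depth.

| Primitive | Work | Guarantee | Reference |
|---|---|---|---|
| Prefix sum, filter | linear | deterministic | [20] |
| Comparison sort | $O(n\log n)$ | deterministic | [11] |
| Hashing into $O(n)$ slots, with $O(n)$ lookups | $O(n)$ | w.h.p. | [16] |
| Sorting integers of size $O(n)$ | $O(n)$ | w.h.p. | [24] |
| Connected components | $O(n)$ | w.h.p. | [18] |

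The last three work bounds also hold in expectation, since an overrunning call can be replaced by a deterministic polynomial-work algorithm.

**Repeated Trials.** Suppose that each trial in a sequence succeeds with probability at least $1/4$, conditioned on the past. By a Chernoff bound, $T$ trials give fewer than $T/8$ successes with probability at most $e^{-T/32}$. Hence $O(\log n)$ successes take $O(\log n)$ trials w.h.p. By a union bound, this holds for polynomially many sequences at once. We call this the ***retry bound***.

**Polytopes.** A ***flag*** of a polytope is a maximal chain of faces. We use three counting facts.

- **(F1)** For fixed $D$, a polytope of dimension at most $D$ defined by $t$ inequalities has $O(t^{\lfloor D/2\rfloor})$ flags, and so at most that many vertices. This is the polar form of the upper bound theorem for flags [5].
- **(F2)** A 3-polytope with $t$ vertices has at most $12t$ flags. Indeed, it has at most $3t$ edges by Euler's formula, and four flags per edge.
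- **(F3)** A graph on $t$ vertices with no $K_{3,3}$ subgraph has $O(t^{5/3})$ edges [21].

To ***dissect*** a polytope, pick a vertex, recursively dissect the facets that avoid it, and take the cones from that vertex. This covers the polytope by simplices that have disjoint interiors and use only its vertices. By induction on the dimension, the number of simplices is at most the number of flags.

## 3 DBSCAN Algorithm Overview

We use the standard grid framework [4, 14, 17], with smaller cells. Partition $\mathbb R^d$ into half-open cubes of side $w=1/(4d)$, called ***cells***. Two cells, possibly equal, are ***neighbors*** if the distance between them is at most $1$. Each cell has $O(1)$ neighbors.

**Algorithm 1: DBSCAN**

1. Group the points by cell.
2. In each cell with at least $\mathsf{minPts}$ points, mark all points as core. Every other point scans the neighboring cells, lists the points close to it, and is marked as core if the list has at least $\mathsf{minPts}$ entries.
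3. Form the ***cell graph*** on the cells that contain core points. Join two distinct neighbors, with core point sets $A$ and $B$, if some $a\in A$ and $b\in B$ are close. Label each core point by the component of its cell.
4. Give each non-core point the labels of the core points on its list.

The algorithm is correct because points in one cell are close, and close points lie in neighboring cells. The only difficult operation is the ***pair test*** on $A$ and $B$ in Step 3. Sections 4 and 5 describe how to perform it, and Section 6 bounds the costs.

## 4 2D DBSCAN Algorithm

### 4.1 A Monotone Matrix

Let the cell of $B$ be offset from the cell of $A$ by $(iw,jw)$, where $w=1/8$. After exchanging the axes or the sets, we may assume that $j\ge|i|$. Then every point of $B$ is higher than every point of $A$. The horizontal gap between the cells is at most the vertical gap, and so is at most $1/\sqrt2$. Therefore $|b_x-a_x|\le 1/\sqrt2+2w<1$ for all $a\in A$ and $b\in B$.

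Let $g(x)=\sqrt{1-x^2}$ and define
$$M(b,a)=a_y+g(b_x-a_x).$$
The points $a$ and $b$ are close exactly when $b_y\le M(b,a)$. It thus suffices to find the maximum of each row of $M$. We sort the rows $B$ and the columns $A$ by $x$-coordinate, and evaluate entries on demand. Since $g$ is concave,
$$a_x\le a'_x\quad\Longrightarrow\quad M(b,a')-M(b,a)\ \text{ is nondecreasing in } b_x. \tag{1}$$

### 4.2 Row Maxima

A recursive call receives an interval of rows and an interval $[u,v]$ of columns that contains a maximum of each of these rows. It finds a column $j\in[u,v]$ that maximizes the middle row. It then recurses in parallel on the earlier rows with columns $[u,j]$, and on the later rows with columns $[j,v]$.

By (1), no column in $(j,v]$ beats $j$ in an earlier row, and no column in $[u,j)$ beats $j$ in a later row. Both calls therefore satisfy the precondition.

**Parallelization.** To find the maximum of $z$ keys, break ties by index, set $t=\lceil\sqrt z\rceil$, and repeat the following trial until it succeeds.

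1. Draw $t$ keys independently and uniformly. Find their maximum $x$ by comparing all pairs.
2. Write every key that is at least $x$ into a random slot of an empty array of length $2t$. Find the maximum $y$ of the array by comparing all pairs.
3. Succeed if no key exceeds $y$.

With concurrent writes, a trial takes $O(1)$ steps on $z$ processors.

## 5 Higher-dimensional Exact and Approximate DBSCAN

For the exact algorithm, let $d\ge3$, $D=d+1$, and $k=\lceil d/2\rceil=\lfloor D/2\rfloor$. Set $\kappa=2$ if $d=3$, and $\kappa=k+\delta$ if $d\ge4$. Let $q$ be a sufficiently large constant, and let $s=q\ln^2q$.

### 5.1 Lifting

For $a,b\in\mathbb R^d$, define a point and an affine function in $\mathbb R^D$ by
$$\hat b=(b,\|b\|^2),\qquad \ell_a(x,z)=z-2\langle a,x\rangle+\|a\|^2-1 .$$
Then $\ell_a(\hat b)=\|a-b\|^2-1$. We say that $a$ ***conflicts*** with a point where $\ell_a<0$, and with any set containing such a point. Thus $a$ conflicts with a simplex exactly when it conflicts with one of its vertices. For a set $S$, let $K(S)$ be the region where $\ell_a\ge0$ for all $a\in S$.

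To handle distances of exactly $1$, we say that a polytope ***holds*** $b$ if it contains $\hat b-\eta e_D$ for all sufficiently small $\eta>0$, where $e_D$ is the last unit vector. This takes $O(1)$ work to test for a simplex. If a $D$-simplex $\Delta$ holds $b$, then the following are true.

- **(H1)** Every $a$ close to $b$ conflicts with $\Delta$, since $\ell_a(\hat b-\eta e_D)\le-\eta$.
- **(H2)** If no point of a finite set $S$ is close to $b$, then $\Delta\cap K(S)$ is $D$-dimensional, and some simplex of its dissection holds $b$.

For (H2), note that $K(S)$ contains a ball around $\hat b$, and $\hat b\in\Delta$. So $\Delta\cap K(S)$ is $D$-dimensional and holds $b$. One of the finitely many simplices contains $\hat b-\eta e_D$ for arbitrarily small $\eta>0$. Being closed and convex, it holds $b$.

### 5.2 Splitting

Let $m=|A|$ and $1\le r\le m$. The procedure $\mathrm{Split}(A,B,r)$ builds a tree with levels $0,\dots,h$, where $h$ is the least integer with $q^h>r$. Let $m_i=m/q^i$. A node on level $i$ consists of:

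- a $D$-simplex $\Delta$;
- a nonempty set $B_\Delta\subseteq B$ of points held by $\Delta$;
- the list $A_\Delta$ of all points of $A$ that conflict with $\Delta$, which satisfies $|A_\Delta|\le m_i$.

The root is a simplex $\Delta_0$ with all lifted points of $B$ in its interior, obtained from a bounding box, and $B_{\Delta_0}=B$. Each node on a level $i<h$ repeats the following trial until it is not rejected.

**Algorithm 2: One trial at node $\Delta$**

1. Put each point of $A_\Delta$ into $S$ independently with probability $p_i=\min(1,s/m_i)$. Reject if $|S|>4s$.
2. If a point of $S$ is close to a point of $B_\Delta$, report this pair and stop at this node.
3. Dissect $P=\Delta\cap K(S)$, and filter $A_\Delta$ to get the list of each simplex. Reject if some list has more than $m_{i+1}$ points.
4. Assign each $b\in B_\Delta$ to one simplex that holds it, using (H2). The simplices that receive a point are the children of $\Delta$.

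Since $s$ is a constant, $P$ and its dissection can be computed by brute force in $O(1)$ work.

If no pair is reported, then the sets $B_\Delta$ on level $h$ partition $B$. Each list on that level has fewer than $m/r$ points. By (H1), the list $A_\Delta$ contains every point of $A$ that is close to a point of $B_\Delta$. In particular, when $r=|A|$ these lists are empty. Hence $\mathrm{Split}(A,B,|A|)$ reports a close pair if and only if one exists.

### 5.3 The Pair Test

Assume that $m=|A|\ge|B|$, and let $r=m^{1/(\kappa+1)}$. The test has two stages.

1. Run $\mathrm{Split}(A,B,r)$, and answer yes if it reports a pair.
2. Otherwise, for each node $\Delta$ on the last level with $A_\Delta\neq\emptyset$, cut $B_\Delta$ into as few ***chunks*** of size at most $\lceil r\rceil$ as possible. For all chunks $B'$ in parallel, run $\mathrm{Split}(B',A_\Delta,|B'|)$. Answer yes if any run reports a pair.

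The second stage exchanges the roles of the two sets. Correctness follows from the last paragraph of Section 5.2.

### 5.4 Approximate DBSCAN

For any $d$, run Algorithm 1 with $w=\min(1,\rho)/(4d)$. In Step 3, join all neighboring cells that contain core points, without a pair test.

This amounts to joining two core points whenever their cells are neighbors. Every close pair is joined, and every joined pair has distance at most $1+2w\sqrt d\le1+\rho$. The output is therefore a valid approximate clustering.

## 6 Analysis

**Shared Steps.** To group the points, hash their cells to $O(n)$ slots and integer-sort the points by slot. The hash table also locates neighboring cells. In Step 2 of Algorithm 1, only cells with fewer than $\mathsf{minPts}$ points perform scans, so each point is scanned $O(1)$ times. The cell graph has $O(n)$ edges, and the lists read in Step 4 have fewer than $\mathsf{minPts}$ entries.

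Thus everything except the pair tests takes $O(n)$ work and $O(\log n)$ depth w.h.p. Each point takes part in $O(1)$ pair tests, so the tests have total size $O(n)$. They all run in parallel.

### 6.1 2D Algorithm

**Finding a Maximum.** The first step of a trial misses the $t$ largest keys with probability $(1-t/z)^t\le1/e$. If it hits one, then at most $t$ keys are written, and the largest is alone in its slot with probability at least $1/2$. A trial therefore succeeds with probability at least $(1-1/e)/2>1/4$.

**Row Maxima.** Give one processor to each row and each column. A call on columns $[u,v]$ uses the processors of its middle row and of the columns in $(u,v]$. The two subcalls use disjoint processors, so they proceed without waiting for each other. Each row or column processor moves to its subcall by one comparison.

A root-to-leaf path of the recursion needs $O(\log n)$ successful trials, and there are $O(n)$ paths. By the retry bound, all paths finish in $O(\log n)$ steps w.h.p. There are $O(n)$ processors over all pair tests, so the work is $O(n\log n)$. The initial sorting fits within the same bounds. This proves the first theorem.

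**Theorem 1.** *For constant $\mathsf{minPts}$, exact DBSCAN in the Euclidean plane can be solved with $O(n\log n)$ work and $O(\log n)$ depth w.h.p.*

### 6.2 Higher-dimensional Algorithm

**Rejections.** We show that a trial on level $i$ is rejected with probability at most $1/2$. Since $\mathbb E|S|\le s$, Step 1 rejects with probability at most $1/4$.

Call a point ***heavy*** if more than $m_{i+1}/(D+1)$ members of $A_\Delta$ conflict with it. Step 3 can reject only if $P$ has a heavy vertex. This is impossible when $p_i=1$, so assume that $p_im_i=s$.

Every vertex of $P$ is the unique common point of $D$ hyperplanes, each spanned by a facet of $\Delta$ or of the form $\ell_a=0$ with $a\in S$. Fix $D$ candidate hyperplanes, $j$ of which come from $A_\Delta$, whose unique common point is heavy. For them to give a vertex, these $j$ points must be sampled, and no point that conflicts with the vertex may be sampled. These two sets of points are disjoint, so the probability is at most
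$$p_i^{\,j}(1-p_i)^{m_{i+1}/(D+1)}\le p_i^{\,j}\,e^{-(\ln^2q)/(D+1)}.$$
The sum of $p_i^{\,j}$ over all choices of hyperplanes is at most $(D+1+p_i|A_\Delta|)^D$. So $P$ has a heavy vertex with probability at most
$$(D+1+s)^D\,e^{-(\ln^2q)/(D+1)},$$
which is below $1/4$ for large $q$.

**Number of Nodes.** Let $N_i$ be the number of nodes on level $i$. We claim that
$$\mathbb E N_i=O(q^{\kappa i}). \tag{2}$$
Below, $C$ denotes constants that depend only on $d$. The polytope $P$ is defined by at most $4s+D+1$ inequalities, so by (F1) a node has at most $Cs^k$ children. For $d\ge4$ we have $Cs^k\le q^\kappa$ when $q$ is large, and (2) follows.

**Number of Nodes for $d=3$.** Here $D=4$ and $k=\kappa=2$, so a sharper count is needed. Call a sample $S$ ***rich*** if $\Delta\cap K(S)$ has a vertex in the interior of $\Delta$. We show that other samples give few children, and that few samples are rich.

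Suppose that the accepted sample is not rich. Then every vertex of $P$ is a vertex of $P\cap F$ for one of the five facets $F$ of $\Delta$. Each $P\cap F$ has dimension at most $3$, and so has at most $Cs$ vertices by (F1). Thus $P$ has at most $Cs$ vertices and at most $Cs$ facets. Three distinct facets of a 4-polytope share at most an edge, so the vertex–facet incidence graph has no $K_{3,3}$. By (F3), there are at most $Cs^{5/3}$ incidences. Summing (F2) over the facets shows that $P$ has at most $Cs^{5/3}$ flags. The node therefore has at most $Cs^{5/3}$ children.

Now condition on the nodes of level $i$, and let $\pi_\Delta$ be the probability that one sample at $\Delta$ is rich. For the analysis only, draw a single set $R\subseteq A$ by taking each point independently with probability $p_i$. Let $Q=\Delta_0\cap K(R)$. The set $R\cap A_\Delta$ is distributed as a sample at $\Delta$. Points outside $A_\Delta$ do not conflict with $\Delta$, so
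$$\Delta\cap K(R\cap A_\Delta)=\Delta\cap Q.$$
If this sample is rich, then $Q$ has a vertex in the interior of $\Delta$. The simplices on one level have disjoint interiors, so (F1) gives
$$\sum_\Delta\pi_\Delta\le\mathbb E[\text{number of vertices of }Q]\le C\,\mathbb E\big[(|R|+5)^2\big]\le Cs^2q^{2i}.$$
The last step uses that $|R|$ is binomial with mean at most $sq^i$.

A node makes at most two trials in expectation, each with a fresh sample. So its accepted sample is rich with probability at most $2\pi_\Delta$, and in that case it has at most $Cs^2$ children. Combining the two cases,
$$\mathbb E N_{i+1}\le Cs^{5/3}\,\mathbb E N_i+Cs^4q^{2i}.$$
For large $q$ we have $Cs^{5/3}\le q^2/2$. Then $x_i=\mathbb E N_i/q^{2i}$ satisfies $x_{i+1}\le x_i/2+O(1)$, which proves (2).

**Cost of Splitting.** A trial on level $i<h$ takes $O(m_i+|B_\Delta|)$ work, since $m_i\ge1$. By (2) and $\kappa\ge2$, the expected work of $\mathrm{Split}(A,B,r)$ is
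$$\sum_{i<h}O\big(q^{\kappa i}m_i+|B|\big)=O\big(mr^{\kappa-1}+|B|\log n\big). \tag{3}$$
The last level has $O(r^\kappa)$ nodes in expectation.

Run the trials in rounds, with one trial per active node in each round. A round takes $O(\log n)$ depth using filters and prefix sums. Every node lies on the path followed by some point of $B$, and each path needs at most $h=O(\log n)$ unrejected trials. By the retry bound, the depth is $O(\log^2n)$ w.h.p.

**Cost of the Pair Test.** Recall that $m=r^{\kappa+1}$. By (3), the first stage takes $O(r^{2\kappa}+m\log n)$ expected work. It leaves at most $N_h+m/r$ chunks, which is $O(r^\kappa)$ in expectation.

Each chunk has $O(r)$ points, and its list has fewer than $m/r=r^\kappa$ points. By (3), its run takes $O(r^\kappa\log n)$ expected work. The whole test therefore takes expected work
$$O(r^{2\kappa}\log n)=O\big(m^{2-2/(\kappa+1)}\log n\big).$$
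The exponent exceeds $1$, and the tests have total size $O(n)$. So together they take $O(n^{2-2/(\kappa+1)}\log n)$ expected work. There are $O(n)$ runs of Split in total, in two parallel stages, so the depth is $O(\log^2n)$ w.h.p.

For $d=3$ the exponent is $4/3$. For $d\ge4$ it is at most $2-2/(k+1)+\delta/2$, and $\log n=O(n^{\delta/2})$. This proves the second theorem.

**Theorem 2.** *For constant $\mathsf{minPts}$ and $d\ge3$, exact Euclidean DBSCAN can be solved with $O(\log^2n)$ depth w.h.p. For $d=3$, the expected work is $O(n^{4/3}\log n)$, which is $O((n\log n)^{4/3})$. For $d\ge4$, it is $O(n^{2-2/(\lceil d/2\rceil+1)+\delta})$ for any constant $\delta>0$.*

### 6.3 Approximate Algorithm

For constant $\rho$, a cell of the finer grid still has $O(1)$ neighbors. The algorithm consists of the shared steps alone, which gives the third theorem.

**Theorem 3.** *For constant $\mathsf{minPts}$, $d$, and $\rho>0$, approximate Euclidean DBSCAN can be solved with $O(n)$ work and $O(\log n)$ depth w.h.p.*

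## 7 Related Work

The three theorems are due to Wang, Gu, and Shun [29], apart from the small logarithmic savings in Theorem 2. The reduction to pair tests comes from the sequential algorithms [4, 14, 17].

In the plane, Gan and Tao [14], following Bose et al. [7], solve the pair test by scanning an envelope of circular arcs. Inequality (1) expresses the left-to-right order of those arcs. Halving a monotone matrix is classical [2], and Raman and Vishkin [25] give optimal randomized parallel algorithms for row maxima. Constant-time randomized maximum finding goes back to Megiddo [23] and Reischuk [28]. We need only a constant success probability, because the retry bound applies to whole recursion paths.

Split is a pared-down hierarchical shallow cutting. Dissecting a sample and recursing on conflict lists is Clarkson's method [10], and the rejection bound is an $\varepsilon$-net argument [19]. Shallow cuttings are due to Matoušek [22]; see Ramos [26] for hierarchical constructions. The idea of charging rich simplices to interior vertices is Chazelle's [9]. Splitting once and then exchanging the two sets is the standard scheme for Hopcroft's problem, reviewed in [8]. The simplifications here are to keep only the simplices that hold a point, to use the same procedure in both stages, and to handle degeneracies through (H1), (H2), and (F3).

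Chan and Zheng [8] use more involved methods to obtain better sequential bounds for bichromatic closest pair, including $O(n^{4/3})$ expected time for $d=3,4$. Ding et al. [12] obtain $O(n\log n)$ expected work and polylogarithmic depth for DBSCAN on inputs with a constant expansion rate. Rounding to a fine grid is folklore, and Gan, Wirth, and Zhang [15] use grid graph connectivity for approximate DBSCAN in the massively parallel model.

## 8 Conclusion

We have proved the parallel DBSCAN bounds of [29] using a grid, a monotone matrix, and one sampling recursion. The algorithms are designed for ease of proof, and we make no claim about their practical speed. The constant $q$ is large, and the nested simplices rely on unit-cost real arithmetic, as other hierarchical cuttings do. A natural question is whether an equally short argument can reach the work bounds of [8] in polylogarithmic depth.
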